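# Minimum Cycle Bases of Minor-Free Graphs in Subquadratic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given an undirected $n$-vertex graph with non-negative edge weights, we ask for a basis of its cycle space of least total weight. We show that if the graph excludes a fixed minor, such a basis can be found in $O(n^{3/2}\log n)$ time. It is stored in $O(n\log n)$ space, and any of its cycles can be listed in time proportional to its size. The previous bound, even on the torus, was $O(n^\omega)$, where $\omega$ is the exponent of matrix multiplication. For bounded treewidth we obtain linear time. For graphs that embed in a fixed orientable surface after deleting a constant number of vertices we obtain $O(n^{\omega/2}\log^4 n)$ time. This last exponent cannot be lowered without a faster algorithm for the rank of a binary matrix, already for unweighted planar graphs with three extra vertices.

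The algorithm for bounded treewidth is deterministic. The other two use randomness only to break ties and are correct with high probability.

## 1 Introduction

A minimum cycle basis is a lightest set of cycles from which every cycle of a graph can be obtained by symmetric differences. In planar graphs one can be found in near-linear time. For graphs on other surfaces, and for minor-free graphs in general, the best bound has been the one for arbitrary sparse graphs. We give the first subquadratic algorithm for graphs that exclude a fixed minor; it takes $O(n^{3/2}\log n)$ time.

Throughout, $G=(V,E)$ is a connected simple undirected graph with $n$ vertices, $m$ edges and non-negative weights $w$. We let $\omega\in(2,3]$ be any constant such that $N\times N$ matrices over $GF(2)$ can be multiplied in $O(N^\omega)$ time; one may take $\omega=2.372$ [1].

#### Minimum cycle basis

Viewed as vectors in $GF(2)^E$, the cycles of $G$ span a space of dimension $m-n+1$. The *minimum cycle basis (MCB) problem* asks for a basis of this space that consists of cycles and has least total weight; see [21] for a survey and applications. Horton [19] gave the first polynomial algorithm. The fastest known algorithms for general graphs take $O(m^\omega)$ time with randomization [4] and $O(m^2n/\log n)$ time without [5].

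An MCB can have $\Theta(n^2)$ edges in total, even in an outerplanar graph [26], so a subquadratic algorithm cannot write it out. By an *implicit MCB* we mean a structure that stores the weight of each basis cycle and lists any one of them in time proportional to its number of edges.

#### Planar graphs and beyond

Hartvigsen and Mardon [18] showed that an MCB of a planar graph corresponds to a Gomory–Hu tree of the dual. Borradaile, Sankowski and Wulff-Nilsen [10] computed both in $O(n\log^4n)$ time. Borradaile, Eppstein, Nayyeri and Wulff-Nilsen [9] removed a logarithmic factor and extended the Gomory–Hu algorithm to bounded genus. The correspondence does not extend, however, because basis cycles on a surface can cross. For orientable genus $g$, Borradaile, Chambers, Fox and Nayyeri [8] compute an MCB deterministically in $O(n^\omega+2^{2g}n^2+m)$ time.

Linear-time algorithms are known for outerplanar graphs [26] and for treewidth two. The latter is due to Doerr, Ramakrishna and Schmidt [14], who point out that their method does not carry over to treewidth three.

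**Techniques.** Like Horton [19], we apply the greedy algorithm to a family of candidate cycles (Section 1.1). As in the planar algorithm [10], we work bottom-up through a separator hierarchy and charge the work to the sizes of the boundaries (Section 1.2). Each candidate is a triangle of shortest paths with its corners in one bag of the hierarchy (Section 1.3). Independence is tested by nested dissection [24] (Section 1.4), which has been used before for rank over finite fields [3] and for persistent homology [22].

The obstacle is that a bag of $k$ vertices has about $k^2$ pairs, so the top bag alone gives a linear system of dimension $\Theta(n)$. Our main observation is that only $O(k)$ of these pairs are needed, modulo cycles that the greedy algorithm has already generated. The proof contracts Voronoi cells, a device familiar from Mehlhorn's Steiner tree algorithm [28]. Section 1.5 assembles these tools and states the results.

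### 1.1 Closed walks and simplifying assumptions

We identify a walk with the set of edges it uses an odd number of times. Its *length* counts every use. We write $d(a,b)$ for distance in $G$.

Weights are only added and compared, so they may carry symbolic infinitesimals. Adding $\varepsilon$ to every edge makes all weights positive, which we assume from now on. In Sections 3 and 4 we also assume that shortest paths are unique. By the Isolation Lemma [29], this holds with high probability after adding $\varepsilon^2r_e$ to each edge $e$, where the $r_e$ are independent uniform integers from a polynomial range. An MCB for the new weights is an MCB for the old ones.

Let $Z_{\le L}$ and $Z_{<L}$ be the spans of the cycles of length at most $L$ and less than $L$. A closed walk of length $L$ lies in $Z_{\le L}$. Unless it is a simple cycle, it lies in $Z_{<L}$, as one sees by splitting it at repeated vertices.

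A family of closed walks is *complete* if, for every $L$, its members of length at most $L$ span $Z_{\le L}$. The *greedy basis* of a sequence of vectors consists of those that are not in the span of their predecessors.

**Lemma 1.** *The greedy basis of a complete family, sorted by length, is an MCB and is itself complete.*

*Proof.* A member of length $L$ in the greedy basis is not in $Z_{<L}$, so it is a simple cycle. For every $L$, the members of length at most $L$ form a basis of $Z_{\le L}$. No cycle basis has more members of length at most $L$, so none is lighter. ∎

### 1.2 Separators

Fix $h$. A simple $K_h$-minor-free graph on $N$ vertices has $O(N)$ edges [27].

**Definition 1.** A *recursive subdivision* of a graph is a rooted tree in which each node $t$ has at most four children and carries vertex sets $S_t\subseteq K_t$. At the root, $K_t$ contains all vertices. The sets $K_s$ of the children $s$ of $t$ partition $K_t\setminus S_t$, and no edge joins two of them. The *boundary* $A_t$ is the set of vertices outside $K_t$ with a neighbor in $K_t$. The *bag* of $t$ is $B_t=A_t\cup S_t$, and $k_t=|B_t|$.

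The bags form a tree decomposition, and a bag $B_t$ meets the bag of its parent in $A_t$. We prove the following standard bounds in Section 7; see [10] for the planar case.

**Theorem 1.** *A $K_h$-minor-free graph has a recursive subdivision of depth $O(\log n)$ such that $\sum_t k_t^2=O(n\log n)$ and every node at depth $i$ has $k_t=O(0.9^i\sqrt n+1)$. It can be found in $O(n^{3/2}\log n)$ time. The time is $O(n\log n)$ if all but one of the vertices are given embedded in a fixed orientable surface.*

In particular, $\sum_t k_t^{\alpha}=O(n^{\alpha/2}\log n)$ for $2\le\alpha\le3$.

### 1.3 Links and triangles

Fix a tree decomposition of $G$. A *link* is a pair $ab$ of distinct vertices in a common bag, and its length is $d(a,b)$. It is well known that the links form a chordal graph and that each clique of this graph lies in a bag.

An edge $uv$ is *long* if $w(uv)>d(u,v)$. Let $G_0$ be $G$ without its long edges. It has the same shortest paths as $G$.

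We choose a shortest path $\pi(a,b)$ for each link. If $ab$ is an edge of $G_0$, we take that edge. Otherwise a shortest $a$-to-$b$ path and the link $ab$ form a cycle of links. Splitting it along chords gives a third vertex $c$ that shares a bag with $a$ and $b$ and satisfies $d(a,c)+d(c,b)=d(a,b)$. We store one such *split vertex* $c$ and let $\pi(a,b)=\pi(a,c)\pi(c,b)$. Given the link lengths, split vertices are found by trying all triples in every bag. They let us list $\pi(a,b)$ in time proportional to its number of edges.

Replacing each long edge $uv$ of a cycle $C$ by $\pi(u,v)$ writes $C$ as the sum of a closed walk in $G_0$ and cycles $uv+\pi(u,v)$, none of them longer than $C$. Each cycle $uv+\pi(u,v)$ has its own long edge. So by Lemma 1, these cycles extend a complete basis of $G_0$ to an MCB of $G$. From here through Section 4, completeness and the spaces $Z_{\le L}$ and $Z_{<L}$ refer to $G_0$.

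A *triangle* is a closed walk $\pi(a,b)\pi(b,c)\pi(c,a)$, where $a,b,c$ are distinct vertices of one bag.

**Lemma 2.** *The family of all triangles is complete.*

*Proof.* A cycle of $G_0$ is a cycle of links. A cycle of four or more links has a chord. The length of the chord is the distance between its ends, so it splits the cycle into two cycles with fewer links and no greater length. Induction finishes the proof. ∎

### 1.4 Elimination along a tree

A *keyed list* is a list of vectors over $GF(2)$, each with a key from a totally ordered set. Some vectors are *candidates* and the others are *free*. No other vector has the same key as a candidate. A candidate is *accepted* if it is not in the span of the vectors with smaller keys, and *rejected* otherwise.

**Lemma 3.** *The following operations preserve the status of every remaining candidate.*

*(a) Adding to a vector $v$ another vector whose key is at most that of $v$.*

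*(b) Deleting a vector that is spanned by the other vectors with keys at most its own. A candidate deleted this way is rejected.*

*(c) Deleting a set $I$ of vectors whose restrictions to a set $P$ of coordinates are independent, provided that all other vectors vanish on $P$. The candidates in $I$ are accepted.*

*Proof.* A candidate with key $\kappa$ is accepted exactly when the vectors with keys less than $\kappa$ and those with keys at most $\kappa$ have different spans. Operations (a) and (b) change none of these spans. In (c), no vector of $I$ takes part in any linear dependency. ∎

Suppose that each node of a rooted tree has a set of coordinates, and that the nodes having any one coordinate form a subtree. The coordinate is *private* to the top node of this subtree. Suppose also that every vector is assigned to a node whose coordinates include its support. The *sweep* visits the nodes bottom-up and does the following with the vectors assigned to the current node $t$.

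1. Sort them by key and delete those outside the greedy basis.
2. Let $I$ consist of the vectors whose restrictions to the private coordinates form the greedy basis of these restrictions. Clear the private coordinates of every other vector by adding earlier members of $I$. Delete $I$.
3. Assign the remaining vectors to the parent of $t$.

Step 1 is operation (b). Step 2 is (a) followed by (c), because no vector assigned elsewhere uses a private coordinate of $t$. Nothing remains after the root, so the sweep finds the status of every candidate. The vectors passed to the parent are independent.

For $N$ vectors on $q$ coordinates, a node takes $O(N\log N+Nq^2)$ time by Gaussian elimination. It can also be handled in $O((N+q)^\omega)$ time, since greedy bases (row rank profiles), solutions of linear systems and matrix products are computable within that bound [20]. The coefficients in Step 2 are unique, so solving for them automatically uses only earlier members of $I$.

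### 1.5 Overview of the algorithm and analysis

Our algorithm for minor-free graphs is:

> Find a recursive subdivision.
>
> Compute the lengths and split vertices of the links, and set aside the cycle of each long edge.
>
> Choose $O(k_t^2)$ triangles in each bag $B_t$.
>
> For each node $t$, bottom-up:
> - Rewrite the vectors at $t$ in terms of $O(k_t)$ links.
> - Carry out the sweep at $t$ and output the accepted triangles.

Section 2 turns a family of triangles into a keyed list. In Section 3 we choose the triangles and prove:

**Theorem 2.** *Let $G$ be $K_h$-minor-free with unique shortest paths, and fix the subdivision of Theorem 1. In $O(n^{3/2}\log n)$ time we can compute all link lengths and, for each node $t$, a set of $O(k_t^2)$ triangles in $B_t$, so that the union of these sets is complete.*

In Section 4 we reduce the number of coordinates in each bag and prove:

**Theorem 3.** *The greedy basis of the triangles of Theorem 2, sorted by length, can be computed in $O(n^{3/2}\log n)$ time.*

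#### Results

The split vertices take $O(\sum_tk_t^3)$ time and $O(\sum_tk_t^2)$ space. Lemma 1 and Theorems 1–3 therefore give our main result.

**Theorem 4.** *For fixed $h$, an implicit MCB of a $K_h$-minor-free graph can be computed in $O(n^{3/2}\log n)$ time and stored in $O(n\log n)$ space. The algorithm is deterministic if shortest paths are unique, and is otherwise correct with high probability.*

Sections 2 and 5 give faster algorithms for two subclasses.

**Theorem 5.** *Given a tree decomposition of width $k$ with $O(n)$ nodes, an implicit MCB can be computed deterministically in $O(k^7n)$ time. Hence linear time suffices for every fixed treewidth.*

**Theorem 6.** *Suppose that we are given a set $X$ of $O(1)$ vertices and an embedding of $G-X$ in a fixed orientable surface. Then an implicit MCB of $G$ can be computed, with high probability, in $O(n^{\omega/2}\log^4n)$ time.*

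With $\omega=2.372$ this is $O(n^{1.19})$. Section 6 gives a matching reduction.

**Theorem 7.** *Let $\alpha\ge1$. Suppose that the weight of an MCB can be computed in $O(n^\alpha)$ time for unweighted graphs that become planar after deleting three given vertices. Then the rank of an $N\times N$ matrix over $GF(2)$ can be computed in $O(N^{2\alpha})$ time.*

These graphs exclude $K_8$, so any exponent below $3/2$ in Theorem 4 would require an algorithm that also computes rank in truly subcubic time. We do not know whether the exponent $\omega/2$ can be reached for all minor-free graphs, or whether it can be beaten on surfaces when $X$ is empty.

## 2 Choosing a basis of triangles

Let $\mathcal C$ be a complete family of triangles, sorted by length. We use one coordinate per link and let $\mathrm{ev}$ be the linear map that sends the link $ab$ to $\pi(a,b)\in GF(2)^E$. Keys are pairs, compared lexicographically. The list has two kinds of vectors.

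- Each triangle of $\mathcal C$, with corners $a,b,c$ and length $L$, gives the candidate $ab+bc+ca$. Its key is $(L,i)$, where $i\ge1$ is a serial number that breaks ties.
- Each link $ab$ with split vertex $c$ gives the free vector $ab+ac+cb$, called the *definition* of $ab$. Its key is $(2d(a,b),0)$ and its image under $\mathrm{ev}$ is zero.

Each vector is assigned to a node whose bag contains its three vertices.

**Lemma 4.** *The accepted candidates are the greedy basis of $\mathcal C$. This remains true after adding any free vectors $v$ with keys $(L_v,0)$ such that $\mathrm{ev}(v)\in Z_{<L_v}$.*

*Proof.* Let $x$ be a candidate with key $(L,i)$. Suppose that $x$ is a sum of vectors with smaller keys. The free vectors in this sum have images in $Z_{<L}$, which is spanned by shorter triangles of $\mathcal C$. So $\mathrm{ev}(x)$ is spanned by earlier triangles.

Conversely, suppose that $\mathrm{ev}(x)=\sum_j\mathrm{ev}(x_j)$ for earlier candidates $x_j$, and let $y=x+\sum_jx_j$. A side of a triangle is at most half of its length, so $y$ uses only links of length at most $L/2$. The definitions of such links have keys at most $(L,0)$. Adding definitions, from the longest link down, turns $y$ into a vector supported on edges of $G_0$. This vector equals its own image, which is zero. Hence $x$ is rejected. ∎

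*Proof of Theorem 5.* Make the tree binary by duplicating bags. The distances between all pairs in a common bag can be computed in $O(k^3n)$ time [11, Lemma 3.2]. Take $\mathcal C$ to be all triangles, which is complete by Lemma 2, and run the sweep. A node has $O(k^2)$ coordinates, $O(k^3)$ vectors of its own, and $O(k^2)$ vectors from its children. It therefore takes $O(k^7)$ time. For fixed $k$, a decomposition can be found in linear time [7]. ∎

## 3 Finding few triangles

In this section we prove Theorem 2. Since shortest paths are unique, we write $\pi(a,b)$ for the shortest path between any two vertices. Let $m_t$ be the number of edges with an end in $K_t$. These numbers sum to $O(n)$ at each depth, so Theorem 1 gives

$$\sum_t k_tm_t=O(n^{3/2}).\tag{1}$$

### 3.1 Computing distances

We use separator-based distance labels [17]. For each node $t$ and each $z\in S_t$, compute a shortest path tree $T_z$ from $z$ in $G[K_t]$. Let $d_z$ be its distance function, infinite on unreachable vertices. Call $z$ a *hub* of every vertex of $K_t$. By (1), the trees take $O(n^{3/2}\log n)$ time. By Theorem 1, each vertex has $O(\sqrt n)$ hubs.

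If $t$ is the deepest node such that $K_t$ contains $\pi(a,b)$, then this path meets $S_t$. Therefore

$$d(a,b)=\min\{d_z(a)+d_z(b): z\text{ is a hub of both }a\text{ and }b\}.\tag{2}$$

A distance takes $O(\sqrt n)$ time, and all $O(n\log n)$ link lengths take $O(n^{3/2}\log n)$ time.

### 3.2 Selecting the triangles

Fix a node $t$. For $a\in B_t$ and $v\in V$, let $\beta_a(v)$ be the last vertex of $B_t$ on the path from $a$ to $v$. Let $\mathcal C_t$ consist of the triangles with three distinct corners $a,\beta_a(u),\beta_a(v)$, where $a\in B_t$ and $uv$ is an edge with an end in $K_t$.

**Lemma 5.** *The set $\mathcal C_t$ has size $O(k_t^2)$ and can be computed in $O(k_tm_t\log n)$ time.*

*Proof.* Fix $a$. The sets $\beta_a^{-1}(b)$, for $b\in B_t$, are disjoint subtrees of the shortest path tree of $G$ from $a$. Contracting them gives a minor of $G$ with $k_t$ vertices. So only $O(k_t)$ distinct pairs $\{\beta_a(u),\beta_a(v)\}$ arise.

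On $B_t$, the map $\beta_a$ is the identity. For $v\in K_t\setminus S_t$, the part of $\pi(a,v)$ after $\beta_a(v)$ stays in $K_t\setminus S_t$. Run Dijkstra's algorithm on the $m_t$ edges, starting from every $b\in B_t$ with value $d(a,b)$ and never relaxing an edge into $B_t$. It reaches $v$ with value $d(a,v)$. By uniqueness of shortest paths, it does so from $\beta_a(v)$. ∎

A cycle is *isometric* if it contains a shortest path between every two of its vertices. A cycle that is not isometric is the sum of two strictly shorter closed walks, so the isometric cycles form a complete family [18, 19]. The next lemma, with Lemma 5 and (1), therefore proves Theorem 2.

**Lemma 6.** *Every isometric cycle $C$ of $G_0$ belongs to some $\mathcal C_t$.*

*Proof.* Let $L$ be the length of $C$. No edge of $C$ is longer than $L/2$, because no edge of $G_0$ is long. An *arc* is a subpath of $C$, or all of $C$ traversed from one vertex back to itself. Say that $t$ *holds* $C$ if some arc longer than $L/2$ has all its interior vertices in $K_t$. The root holds $C$.

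Choose a node $t$ that holds $C$ while none of its children does, and let $Q$ be a maximal arc witnessing this. Since $Q$ has at least two edges, each of its edges has an end in $K_t$. By maximality, either $Q$ is all of $C$ or its ends lie in $A_t$.

We claim that every arc $R$ longer than $L/2$ has an interior vertex in $B_t$. Suppose not. The arcs $R$ and $Q$ share an edge, whose ends lie in $K_t\cup A_t$. One of these ends is interior to $R$, so it lies in $K_t\setminus S_t$. The interior of $R$ is connected and avoids $B_t$, so it lies in $K_s$ for a single child $s$. Then $s$ holds $C$, a contradiction. Thus $B_t$ cuts $C$ into arcs of length at most $L/2$.

If $Q$ is all of $C$, let $a$ be any vertex of $B_t$ on $C$. Otherwise let $a$ be an end of $Q$. No vertex is at distance exactly $L/2$ from $a$ along $C$, since both halves of $C$ would be shortest paths. So the point opposite $a$ lies inside an edge $uv$, and this edge belongs to $Q$.

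Let $b$ and $c$ be the consecutive vertices of $B_t$ on $C$ between which $uv$ lies, with $b$ on the side of $u$. Their arc has length at most $L/2$, so $a,b,c$ are distinct. The paths $\pi(a,u)$ and $\pi(a,v)$ run along $C$, which gives $\beta_a(u)=b$ and $\beta_a(v)=c$. Finally, $a,b,c$ cut $C$ into three arcs of length at most $L/2$, and these are shortest paths because $C$ is isometric. ∎

## 4 Reducing the dimension of a bag

In this section we prove Theorem 3. We add free vectors that express most links of a bag through the remaining $O(k_t)$, and we run the sweep on the latter.

### 4.1 Reducing a link

Identify the vertices with $1,\dots,n$. Order pairs $ab$ lexicographically by $(d(a,b),a+b)$, breaking remaining ties arbitrarily, and write $\prec$ for this order.

For $Y\subseteq V$, let $\mathrm{near}_Y(x)$ be the vertex $c\in Y$ that minimizes $(d(x,c),c)$. The *cell* of $c$ is the set of vertices $x$ with $\mathrm{near}_Y(x)=c$. It contains $c$. It is connected, since a member of $Y$ that beats $c$ at a vertex of $\pi(c,x)$ also beats $c$ at $x$.

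For distinct $a,b\in Y$, the *middle edge* of $\pi(a,b)$ is its unique edge $uv$ with $\mathrm{near}_{\{a,b\}}(u)=a$ and $\mathrm{near}_{\{a,b\}}(v)=b$. We call $ab$ *$Y$-irreducible* if also $\mathrm{near}_Y(u)=a$ and $\mathrm{near}_Y(v)=b$. Otherwise there is an $x\in\{u,v\}$ for which $c=\mathrm{near}_Y(x)$ is neither $a$ nor $b$. Fix such an $x$. The *$Y$-reduction* of $ab$ is the free vector $ab+ac+cb$ with key $(2d(a,b),0)$.

**Lemma 7.** *Let $Y$ be a subset of a bag.*

1. *Only $O(|Y|)$ links are $Y$-irreducible.*
2. *In the $Y$-reduction $ab+ac+cb$ of $ab$, we have $ac\prec ab$ and $cb\prec ab$.*
3. *The image of this reduction lies in $Z_{<2d(a,b)}$.*

*Proof.* An irreducible link joins two adjacent cells. Contracting the cells gives a minor of $G$ with $|Y|$ vertices, which proves part 1.

Since $x$ lies on $\pi(a,b)$ and $c=\mathrm{near}_Y(x)$,

$$d(a,c)\le d(a,x)+d(x,c)\le d(a,x)+d(x,b)=d(a,b).\tag{3}$$

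If $d(a,c)=d(a,b)$, then $d(x,c)=d(x,b)$ and hence $c<b$. So $ac\prec ab$, and $cb\prec ab$ by symmetry.

For part 3, the image is the sum of the closed walks $\pi(a,x)\pi(x,c)\pi(c,a)$ and $\pi(b,x)\pi(x,c)\pi(c,b)$. If $d(a,c)<d(a,b)$, the first walk is shorter than $2d(a,b)$ by (3). Otherwise (3) holds with equality. Then $\pi(a,x)\pi(x,c)=\pi(a,c)$ by uniqueness, and the first walk is the zero vector. The second walk is symmetric. ∎

**Lemma 8.** *After $O(n^{3/2})$ further preprocessing, all $Y$-reductions can be found in $O(|Y|^2\sqrt n)$ time for any given $Y$.*

*Proof.* Equip the trees $T_z$ with constant-time level-ancestor queries, which takes time linear in their size [6]. By (2), in $O(\sqrt n)$ time we obtain $\pi(a,b)$ as the union of two root paths of one tree $T_z$. Binary search then finds its middle edge.

For each hub $z$ of a vertex of $Y$, record the $c_z\in Y$ that minimizes $(d_z(c_z),c_z)$. This takes $O(|Y|\sqrt n)$ time. By (2), $\mathrm{near}_Y(x)$ is the $c_z$ that minimizes $(d_z(x)+d_z(c_z),c_z)$ over the hubs $z$ of $x$. Each link needs two such queries, at $O(\sqrt n)$ time each. ∎

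### 4.2 Sweeping with reductions

Start with the list of Section 2, assigning the triangles of $\mathcal C_t$ to $t$. The private links of $t$ are the links of $B_t$ that do not lie inside $A_t$. For each node $t$, add:

- the $A_t$-reduction of every link inside $A_t$ that has one, assigned to the *parent* of $t$;
- the $B_t$-reduction of every private link of $t$ that has one, assigned to $t$. We call these the *own reductions* of $t$.

By Lemmas 4 and 7, the accepted candidates are unchanged. By Lemma 8, the reductions take $O(\sqrt n\sum_tk_t^2)=O(n^{3/2}\log n)$ time.

A link of $B_t$ that receives neither kind of reduction is *basic* at $t$. By Lemma 7, there are $q=O(k_t)$ basic links. The following invariant will let us use a reduction wherever its link occurs.

**Invariant 1.** *A vector with key $(L,i)$ uses only links of length at most $L/2$.*

*Proof.* Initially this holds for candidates by the triangle inequality, for definitions by the choice of split vertices, and for reductions by Lemma 7. Operation (a) preserves it. ∎

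Define a linear map $\psi$ on the links of $B_t$ by induction along $\prec$. It fixes the basic links. If a link $ab$ is not basic and has the reduction $ab+ac+cb$, then $\psi(ab)=\psi(ac)+\psi(cb)$.

**Lemma 9.** *When the sweep reaches $t$, we may delete the own reductions of $t$ and replace every other vector $v$ at $t$ by $\psi(v)$, without changing the status of any candidate.*

*Proof.* The $A_t$-reductions are assigned to the parent, so they are still in the list unchanged. Go through the non-basic links in decreasing order, and add the reduction of a link to $v$ whenever the link occurs in $v$. By Invariant 1, the key of this reduction is at most that of $v$, so this is operation (a). The result is $\psi(v)$.

Afterwards the non-basic private links occur only in the own reductions. Restricted to these links, the own reductions form a triangular matrix with unit diagonal. Operation (c) deletes them. ∎

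We cannot afford to write out every $\psi(v)$. Instead we carry out Step 1 with linear functionals, following de Pina [12].

**Lemma 10.** *The sweep, modified as in Lemma 9, handles node $t$ in $O(k_t^3)$ time.*

*Proof.* Node $t$ starts with $O(k_t^2)$ vectors of three links each. A child $s$ passes up independent vectors supported on the $O(|A_s|)$ links that are $A_s$-irreducible. So the vectors at $t$ have $O(k_t^2)$ nonzero entries in total. Sort the vectors by key and the links by $\prec$.

Two tasks now take $O(k_t^2)$ time each. One is to compute $\psi(v)$ for a single $v$, as in Lemma 9. The other is to evaluate a functional $\varphi$ on all the vectors $\psi(v)$ at once: compute $\varphi(\psi(ab))$ for all links in increasing order, and sum over the support of each $v$.

Let $\varphi_1,\dots,\varphi_q$ be the coordinate functionals of the basic links. For $i=1,\dots,q$, find the first $v$ with $\varphi_i(\psi(v))=1$. If there is one, select it, compute $\psi(v)$, and add $\varphi_i$ to every $\varphi_j$ with $j>i$ and $\varphi_j(\psi(v))=1$. A round takes $O(k_t^2)$ time.

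The vector $\psi(v)$ selected in round $i$ is in the greedy basis, because $\varphi_i$ vanishes on its predecessors. It is new, because $\varphi_i$ vanishes on those selected earlier. The functionals stay independent. So if $p$ vectors are selected, then $q-p$ independent functionals vanish on all the $\psi(v)$, and the rank is at most $p$. We have therefore selected the whole greedy basis, which completes Step 1.

Step 2 acts on at most $q$ explicit vectors and takes $O(q^3)$ time. ∎

Since $\sum_tk_t^3=O(n^{3/2}\log n)$, this proves Theorem 3.

## 5 Handling surfaces with extra vertices

In this section we prove Theorem 6. It is known that the isometric cycles on an orientable surface fall into a constant number of nested families [8]. We obtain such families from planar instances, built by gluing copies of the cut-open surface as in Kutz [23]. We then show that their dependencies can be resolved by a sweep.

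Let $G'=G-X$, and let $g$ be the genus. Constants depend on $g$ and $|X|$. We may assume that $G'$ is connected and cellularly embedded: join its components by edges heavier than all of $G$, and in the end drop the basis cycles that use these edges.

A *Gomory–Hu tree* of a weighted graph is a tree $\mathcal T$ on its vertices such that, for every tree edge $xy$, the components of $\mathcal T-xy$ form a minimum $xy$-cut. We use the following result.

**Theorem 8** (Borradaile, Sankowski and Wulff-Nilsen [10])**.** *A Gomory–Hu tree of a planar graph with non-negative weights can be computed by a randomized algorithm in $O(n\log^4n)$ time. A minimum cut between any two vertices can then be listed in time proportional to its size.*

### 5.1 Cutting the surface into rings

Let $T$ be a shortest path tree of $G'$ with root $r$. A tree-cotree decomposition [16] gives $2g$ non-tree edges which, together with the tree paths from their ends to $r$, form a graph $\Gamma$ whose complement is a disk. Let $\Delta$ be the plane graph obtained by cutting along $\Gamma$. If $g=0$, let $\Gamma=\{r\}$ and $\Delta=G'$.

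The *junctions* are $r$, the ends of the $2g$ edges, and the vertices of degree at least three in $\Gamma$. Let $X^+$ consist of $X$ and the junctions. Deleting the junctions from $\Gamma$ leaves $O(g)$ *segments*. Each is a subpath of a root path of $T$, hence a shortest path of $G'$. Each appears twice on the boundary of $\Delta$, and all these copies are disjoint.

Take a cyclic sequence of $j\ge1$ distinct segments, each with a direction in which to cross it. Its *ring* is formed from $j$ copies of $\Delta$, by gluing one side of the $i$th segment in copy $i$ to its other side in copy $i+1$ (mod $j$), as the direction prescribes. The gluings respect the orientation of the surface. The ring is thus an annulus, pinched where a segment is a single vertex. We also count $\Delta$ itself as a ring.

There are $O(1)$ rings. Each is a connected plane graph of size $O(n)$ that projects to $G'$, preserving edge weights. Its faces are $O(1)$ copies of each face of $G'$ and at most two *outer* faces.

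**Lemma 11.** *Every cycle $C$ of $G-X^+$ is a sum of projections of cycles of rings, none of them longer than $C$.*

*Proof.* We use induction on the number of edges of $C$ outside $T$. Suppose that $C$ meets a segment in a disconnected subgraph. Then a subpath of the segment joins two vertices of $C$ and is otherwise disjoint from $C$. Being a shortest path, it splits $C$ into two cycles of $G-X^+$ that are no longer than $C$. Both arcs of $C$ between its ends contain an edge outside $T$, so induction applies to both cycles.

Otherwise $C$ meets each segment in at most one path, where it either crosses the segment or returns to the side it came from. The crossings form a cyclic sequence of distinct segments, and $C$ lifts to a cycle in the ring of this sequence. If there are no crossings, it lifts to $\Delta$. ∎

### 5.2 Writing the candidates as sparse vectors

For each ring $H$, perturb its weights by fresh random infinitesimals. By the Isolation Lemma, with high probability the dual $H^*$ then has a unique minimum cut between every two vertices. Compute a Gomory–Hu tree $\mathcal T_H$ of $H^*$ and root it. Lengths below are measured without this perturbation.

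The cut of a tree edge $\eta$ is a cycle of $H$. Let $C_\eta$ be its projection to $G$, and let $\partial f$ be the projection of the boundary of a face $f$. For every set $Y$ of faces of $H$,

$$\sum_{f\in Y}\partial f=\sum_{\eta\text{ has exactly one end in }Y}C_\eta.\tag{4}$$

Indeed, both sides are linear in $Y$. They agree on the set of all faces and on each side of a tree edge, and these sets generate all others.

For each $x\in X^+$, compute a shortest path tree of $G$ from $x$, and let $P_x(v)$ be its path to $v$. Our family consists of the walks $C_\eta$ and, for each $x\in X^+$ and each edge $uv$ of $G$, the closed walk formed by $P_x(u)$, $uv$ and $P_x(v)$. It has $O(n)$ members.

**Lemma 12.** *This family is complete for $G$.*

*Proof.* A cycle $C$ through $x\in X^+$ is the sum of the walks for $x$ and the edges of $C$, and none of these is longer than $C$. By Lemma 11, it remains to treat the projection of a cycle of length $L$ in a ring. Apply (4) to the set $Y$ of faces inside that cycle. The cycle separates the ends of each $\eta$ in the sum, so each $C_\eta$ has length at most $L$. ∎

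We use a coordinate for each edge $e$ of $G$, each pair $(x,v)\in X^+\times V$, and each tree edge $\eta$. Let $\mathrm{ev}$ map them to $e$, $P_x(v)$ and $C_\eta$, respectively. The candidates are the vectors $\eta$ and $(x,u)+uv+(x,v)$, keyed by the length of their walks and a serial number. The free vectors have keys below all candidates. They are:

- $(x,x)$, and $(x,v)+uv+(x,u)$ whenever $u$ is the parent of $v$ in the tree of $x$;
- $\partial f+\sum_{\eta\ni f}\eta$ for each face $f$ of each ring.

All free vectors have image zero, the second kind by (4). Their span contains $j+\mathrm{ev}(j)$ for every coordinate $j$: sum along $P_x(v)$ for $j=(x,v)$, and over one side of $\eta$ for $j=\eta$. So they span the kernel of $\mathrm{ev}$, and the accepted candidates are the greedy basis of the family. They form an MCB, whose cycles can be listed from the shortest path trees and by Theorem 8.

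### 5.3 Separating a Gomory–Hu tree

An edge of $\mathcal T_H$ can join faces that are far apart in $H$. The next lemma shows that such edges enlarge a separator only by a constant factor. For a related count of planar regions that straddle a separator, see [10].

**Lemma 13.** *Let $D$ be a connected graph with positive weights and a unique minimum cut between every two vertices, and let $\mathcal T$ be a Gomory–Hu tree of $D$. Let $F_1,S,F_2$ partition the vertices so that no edge of $D$ joins $F_1$ to $F_2$. Then some set of at most $4|S|$ vertices contains $S$ and an end of every edge of $\mathcal T$ between $F_1$ and $F_2$.*

*Proof.* If $S$ is empty, so is $F_1$ or $F_2$. Otherwise let $\mathcal T_S$ be the smallest subtree containing $S$. Let $W$ consist of $S$ and the vertices of degree at least three in $\mathcal T_S$. Then $|W|\le2|S|$, and $W$ divides $\mathcal T_S$ into fewer than $2|S|$ paths.

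Call the components of $\mathcal T-V(\mathcal T_S)$ *hanging*. A hanging component is one side of a minimum cut, so it is connected in $D$. It avoids $S$ and hence lies in $F_1$ or in $F_2$.

Take interior vertices $y$ and $x'$ of one of the paths, in this order and possibly equal, and suppose that both lie in $F_2$. Let $x$ precede $y$ and let $y'$ follow $x'$ on the path. Let $Y$ be the side of $\mathcal T-xy$ containing $x$, and $Y'$ the side of $\mathcal T-x'y'$ containing $x'$. Then $Y\subset Y'$. The set $Y'\setminus Y$ consists of the subpath from $y$ to $x'$ and the components hanging from it, so it avoids $S$.

Put $R_i=(Y'\setminus Y)\cap F_i$. No edge of $D$ joins $R_1$ to $R_2$, so the cut weights satisfy

$$\mathrm{cut}(Y\cup R_1)+\mathrm{cut}(Y\cup R_2)=\mathrm{cut}(Y)+\mathrm{cut}(Y').$$

Now $Y\cup R_1$ separates $x$ from $y$, and $Y\cup R_2$ separates $x'$ from $y'$. Both must therefore be minimum cuts for these pairs, and uniqueness gives $R_1=\emptyset$. The same argument applies with $F_1$ and $F_2$ exchanged.

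It follows that a component hanging from an interior vertex lies in the same part as that vertex. It also follows that the interior vertices of a path change part at most once. Add to $W$ one end of each edge where such a change occurs. ∎

### 5.4 Running the sweep

Let $J$ be the graph with a vertex for each vertex, edge and face of $G'$, in which each edge of $G'$ is adjacent to its ends and its faces. This graph embeds in the surface. Add to $J$ one more vertex $\infty$, adjacent to all others.

We give each coordinate and vector an *anchor* in $J$.

- Vertices and edges of $G'$ are their own anchors. An edge from $X$ to a vertex $v$ of $G'$ is anchored at $v$. Vertices of $X$, and edges within $X$, are anchored at $\infty$.
- The coordinate $(x,v)$ has the anchor of $v$, and the vector $(x,x)$ has that of $x$. A vector $(x,u)+uv+(x,v)$ has the anchor of $uv$.
- A face of a ring is anchored at the face it copies, or at $\infty$ if it is outer. This anchor is shared by its free vector and by the coordinate and candidate of its parent edge in $\mathcal T_H$.

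Each anchor is used $O(1)$ times. Let $\hat J$ be $J$ with an additional edge between the anchors of the ends of each edge of each $\mathcal T_H$, when these anchors differ. It has $O(n)$ edges. Whenever a coordinate occurs in a vector, their anchors are equal or adjacent in $\hat J$.

**Lemma 14.** *In $O(n\log n)$ time we can find a recursive subdivision of $\hat J$ whose bags $B'_t$ satisfy $\sum_t|B'_t|^\omega=O(n^{\omega/2}\log^4n)$.*

*Proof.* Apply Theorem 1 to $J$. Fix a non-root node $t$ and a ring $H$. Let $S$ consist of the outer faces, the faces anchored in $A_t$, and the faces incident to a copy of an edge in $A_t$. Then $|S|=O(|A_t|)$. Let $F_1$ be the other faces anchored in $K_t$, and let $F_2$ be the rest.

Every edge on a face of $F_1$ is a copy of an edge in $K_t$. So the face across it is outer or anchored in $K_t\cup A_t$, and is not in $F_2$. Thus Lemma 13 applies to $H^*$. Taking all rings together with $A_t$, we see that the edges of $\hat J$ leaving $K_t$ have a vertex cover of size $O(|A_t|)$. The ends of a maximal matching among these edges form such a cover, which we call $W_t$. Computing all $W_t$ takes $O(n)$ time per depth.

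We keep the tree and shrink its sets. At the root, $K'_t=K_t$. For a child $s$ of $t$, let

$$K'_s=(K_s\cap K'_t)\setminus\bigcup_{s'\text{ a child of }t}W_{s'},$$

and let $S'_t$ be the part of $K'_t$ that goes to no child. Then $|S'_t|=O(k_t)$. No edge of $\hat J$ joins the new sets of two siblings, so this is a recursive subdivision of $\hat J$.

Since $K'_t$ avoids $W_t$, its boundary lies in $W_t\cup(K_t\setminus K'_t)$. Each vertex of $K_t\setminus K'_t$ belongs to $S'_p$ for a proper ancestor $p$ of $t$. Hence

$$|B'_t|\le O(k_t)+\sum_{p\text{ above }t}|S'_p\cap K_t|.$$

The right side has $O(\log n)$ terms, so its $\omega$th power is at most $O(\log^{\omega-1}n)$ times the sum of their $\omega$th powers. For fixed $p$, the sets $S'_p\cap K_t$ at one depth are disjoint, so $\sum_t|S'_p\cap K_t|^\omega=O(|S'_p|^\omega\log n)$. Altogether,

$$\sum_t|B'_t|^\omega=O(\log^\omega n)\sum_tk_t^\omega=O(n^{\omega/2}\log^4n).\qquad∎$$

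Give each node $t$ the coordinates anchored in $B'_t$. A vector need not fit in one bag, so we split it into partial sums. Let $v$ be a vector, and consider the subtree of nodes whose bags contain its anchor. Allot each coordinate occurring in $v$ to the highest node whose bag contains both anchors.

For each node $t$ of this subtree other than its top, create a coordinate $[v,t]$, shared by $t$ and its parent. For each node $t$ of the subtree, let $\sigma_t$ be the sum of the coordinates allotted to $t$ and the coordinates $[v,s]$ of its children in the subtree. At the top node, replace $v$ by $\sigma_t$, keeping its key. At every other node, add the free vector $[v,t]+\sigma_t$ with a key below all others. These vectors only define the new coordinates, and modulo them $v$ equals its replacement. So no candidate changes status.

Node $t$ now has $O(|B'_t|)$ coordinates and handles $O(|B'_t|)$ vectors, including those from its children. The sweep spends $O(|B'_t|^\omega)$ time there. With Lemma 14 and Theorem 8, this proves Theorem 6.

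## 6 Encoding matrix rank

In this section we prove Theorem 7. Edelsbrunner and Parsa [15] reduced matrix rank to computing Betti numbers of complexes. Here the matrix must instead be encoded in the 3-cycles of an almost planar graph.

Append a column to the given matrix so that every row has even parity. This preserves the rank. Call the resulting $N\times(N+1)$ matrix $M$.

Let $U$ be the $N\times(N+1)$ grid with an extra vertex $o$ adjacent to both ends of every row. This graph is planar. Let it have $\nu$ vertices and $\mu$ edges. Give the vertical edges color 2. In row $i$, give the edge from $o$ to the left end color 1, and switch between colors 1 and 3 at each vertex $(i,j)$ with $M_{ij}=1$. The edge that returns to $o$ then has color 1.

To obtain $G$, subdivide each edge $e$ of $U$ by a vertex $p_e$ and add vertices $x_1,x_2,x_3$. Join $x_i$ to every vertex of $U$, and to $p_e$ whenever the color of $e$ is not $i$. All weights are 1. The graph has size $O(N^2)$.

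**Lemma 15.** $\dim Z_{\le3}=3\mu+2\nu-N-3+\operatorname{rank}M$.

*Proof.* The subdivided graph is bipartite and the $x_i$ are not adjacent to each other, so each 3-cycle contains exactly one $x_i$. An edge $e=uv$ of $U$ whose color is neither $i$ nor $j$, where $i\ne j$, gives the four 3-cycles $x_iup_e$, $x_ivp_e$, $x_jup_e$ and $x_jvp_e$. There are no others.

Each edge at $p_e$ lies in exactly two of these four, and this forces a linear dependency to use all four or none. Their sum is

$$\rho_e=x_iu+x_ju+x_iv+x_jv.$$

Therefore $\dim Z_{\le3}=3\mu+\operatorname{rank}\{\rho_e\}$.

Read each $\rho_e$ as a homogeneous equation with one unknown for each edge $x_iv$, $v\in V(U)$. Let $\ell_c(v)$ be the sum of the two unknowns $x_iv$ with $i\ne c$. The triple $(\ell_1(v),\ell_2(v),\ell_3(v))$ ranges over all triples with sum zero, which gives $2\nu$ dimensions in total. The equation of an edge $uv$ of color $c$ says that $\ell_c(u)=\ell_c(v)$.

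We count the solutions in these $2\nu$ dimensions. The vertical edges say that $\ell_2$ has a common value $z_j$ on column $j$. Choose $z$ and the triple at $o$. The triples in row $i$ are then determined from left to right. Because $\ell_1+\ell_3=z_j$ at $(i,j)$, the value carried along the row changes by $M_{ij}z_j$ there. So the equation of the last edge in the row holds exactly when $(Mz)_i=0$.

The solution space thus has dimension $2+(N+1-\operatorname{rank}M)$. Subtracting this from $2\nu$ gives $\operatorname{rank}\{\rho_e\}$. ∎

It remains to recover this dimension from the weight of an MCB. Take a spanning tree of $G$ that joins $x_1$ to all vertices of $U$ and attaches every other vertex to a neighbor in $U$. A non-tree edge with an end in $U$ has a fundamental cycle of length 4. Every other non-tree edge has the form $x_ip_e$ and lies in a 3-cycle whose other two edges have an end in $U$. Hence $Z_{\le4}$ is the whole cycle space, and an MCB has weight

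$$4(m-n+1)-\dim Z_{\le3}.$$

By Lemma 15, this determines $\operatorname{rank}M$ and proves Theorem 7.

## 7 Constructing the recursive subdivision

In this section we prove Theorem 1. Let an $N$-vertex $K_h$-minor-free graph have non-negative vertex weights. In $O(N^{3/2})$ time one can find at most $c\sqrt N$ vertices, with $c$ depending on $h$, whose removal leaves two non-adjacent sides, each with at most $2/3$ of the total weight [2].

If all but one vertex are embedded in a fixed orientable surface, linear time suffices. Remove the extra vertex, remove $O(\sqrt N)$ further vertices to make the graph planar [13], and apply the weighted planar separator theorem [25].

To process a node $t$, take the graph on $K_t\cup A_t$ formed by the edges with an end in $K_t$. Let $N_t=|K_t|+|A_t|$. Find one separator with unit weights on $K_t$ and another with unit weights on $A_t$. Let $S$ be their union, so that $\sigma=|S|\le2c\sqrt{N_t}$, and put $S_t=S\cap K_t$. The two pairs of sides divide $K_t\setminus S$ into four parts. The non-empty parts are the children of $t$.

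For each child $s$ we have $|K_s|\le\frac23|K_t|$, so the depth is $O(\log n)$. Every vertex of $A_t$ has an edge into $K_t$, so the numbers $N_t$ sum to $O(n)$ at each depth. Both running times follow.

A vertex of $A_t\setminus S$ lies on the boundary of at most one child. Writing $a=|A_t|$, we get

$$|A_s|\le\tfrac23a+\sigma\qquad\text{and}\qquad\sum_s|A_s|\le a+4\sigma.$$

Multiplying these gives $\sum_s|A_s|^2\le0.8a^2+O(\sigma^2)=0.8a^2+O(N_t)$. By induction on the depth, the squares of the boundary sizes sum to $O(n)$ at each depth. The same holds for the $|S_t|^2$. Hence $\sum_tk_t^2=O(n\log n)$.

Finally, at depth $i$,

$$\sigma\le2c\sqrt{|K_t|}+2c\sqrt a\le2c\,(2/3)^{i/2}\sqrt n+a/10+10c^2.$$

Both $2/3+1/10$ and $\sqrt{2/3}$ are less than $0.9$. Induction on $i$ therefore bounds $a$ and $\sigma$, and so $k_t$, by $O(0.9^i\sqrt n+1)$. This completes the proof.

## References

[1] J. Alman, R. Duan, V. Vassilevska Williams, Y. Xu, Z. Xu, and R. Zhou. More asymmetry yields faster matrix multiplication. *SODA*, 2025.

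[2] N. Alon, P. Seymour, and R. Thomas. A separator theorem for graphs with an excluded minor and its applications. *STOC*, 1990.

[3] N. Alon and R. Yuster. Matrix sparsification and nested dissection over arbitrary fields. *J. ACM* 60, 2013.

[4] E. Amaldi, C. Iuliano, T. Jurkiewicz, K. Mehlhorn, and R. Rizzi. Breaking the $O(m^2n)$ barrier for minimum cycle bases. *ESA*, 2009.

[5] E. Amaldi, C. Iuliano, and R. Rizzi. Efficient deterministic algorithms for finding a minimum cycle basis in undirected graphs. *IPCO*, 2010.

[6] M. Bender and M. Farach-Colton. The level ancestor problem simplified. *Theoret. Comput. Sci.* 321, 2004.

[7] H. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. *SIAM J. Comput.* 25, 1996.

[8] G. Borradaile, E. Chambers, K. Fox, and A. Nayyeri. Minimum cycle and homology bases of surface embedded graphs. *SoCG*, 2016. arXiv:1607.05112.

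[9] G. Borradaile, D. Eppstein, A. Nayyeri, and C. Wulff-Nilsen. All-pairs minimum cuts in near-linear time for surface-embedded graphs. *SoCG*, 2016. arXiv:1411.7055.

[10] G. Borradaile, P. Sankowski, and C. Wulff-Nilsen. Min $st$-cut oracle for planar graphs with near-linear preprocessing time. *ACM Trans. Algorithms* 11, 2015. arXiv:1003.1320.

[11] S. Chaudhuri and C. Zaroliagis. Shortest paths in digraphs of small treewidth. Part I: Sequential algorithms. *Algorithmica* 27, 2000.

[12] J. C. de Pina. *Applications of Shortest Path Methods*. PhD thesis, University of Amsterdam, 1995.

[13] H. Djidjev and S. Venkatesan. Planarization of graphs embedded on surfaces. *WG*, 1995.

[14] C. Doerr, G. Ramakrishna, and J. M. Schmidt. Computing minimum cycle bases in weighted partial 2-trees in linear time. *J. Graph Algorithms Appl.* 18, 2014. arXiv:1303.0728.

[15] H. Edelsbrunner and S. Parsa. On the computational complexity of Betti numbers: reductions from matrix rank. *SODA*, 2014.

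[16] D. Eppstein. Dynamic generators of topologically embedded graphs. *SODA*, 2003.

[17] C. Gavoille, D. Peleg, S. Pérennes, and R. Raz. Distance labeling in graphs. *J. Algorithms* 53, 2004.

[18] D. Hartvigsen and R. Mardon. The all-pairs min cut problem and the minimum cycle basis problem on planar graphs. *SIAM J. Discrete Math.* 7, 1994.

[19] J. D. Horton. A polynomial-time algorithm to find the shortest cycle basis of a graph. *SIAM J. Comput.* 16, 1987.

[20] C.-P. Jeannerod, C. Pernet, and A. Storjohann. Rank-profile revealing Gaussian elimination and the CUP matrix decomposition. *J. Symbolic Comput.* 56, 2013.

[21] T. Kavitha, C. Liebchen, K. Mehlhorn, D. Michail, R. Rizzi, T. Ueckerdt, and K. Zweig. Cycle bases in graphs: characterization, algorithms, complexity, and applications. *Comput. Sci. Rev.* 3, 2009.

[22] M. Kerber, D. Sheehy, and P. Skraba. Persistent homology and nested dissection. *SODA*, 2016.

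[23] M. Kutz. Computing shortest non-trivial cycles on orientable surfaces of bounded genus in almost linear time. *SoCG*, 2006.

[24] R. Lipton, D. Rose, and R. Tarjan. Generalized nested dissection. *SIAM J. Numer. Anal.* 16, 1979.

[25] R. Lipton and R. Tarjan. A separator theorem for planar graphs. *SIAM J. Appl. Math.* 36, 1979.

[26] T.-H. Liu and H.-I. Lu. Minimum cycle bases of weighted outerplanar graphs. *Inform. Process. Lett.* 110, 2010.

[27] W. Mader. Homomorphieeigenschaften und mittlere Kantendichte von Graphen. *Math. Ann.* 174, 1967.

[28] K. Mehlhorn. A faster approximation algorithm for the Steiner problem in graphs. *Inform. Process. Lett.* 27, 1988.

[29] K. Mulmuley, U. Vazirani, and V. Vazirani. Matching is as easy as matrix inversion. *Combinatorica* 7, 1987.
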